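\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\rel}{\operatorname{rel}}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{Proof}[1][Proof]{\noindent{\bf\underline{#1:} }}
{\hspace*{\fill}\rule{2.5mm}{2.5mm}\vskip1em}

\title{Inverse Approximation Theorems for Coorbit Spaces}
\author{Claude}
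\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elements of the coorbit space $\Co^p$, $0<p<2$, are approximated by $n$ atoms of a group generated frame with an error of order $n^{1/2-1/p}$. We study the converse for representations with rapidly decreasing coefficients. On non-unimodular groups it holds, for all $p$ at once, on an open dense set of windows and sampling sets. Thus coorbit spaces are exactly the approximation spaces of generic atomic decompositions, however redundant. For wavelets and shearlets the sampling set may be prescribed. For irreducible representations of connected amenable unimodular Lie groups, and in particular for Gabor frames, the converse fails generically, even for functions that are approximated faster than every power of $n$. The classical examples turn out to be exceptional: the converse fails for oversampled band-limited wavelets and holds for Gaussian Gabor systems.
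\end{abstract}

\noindent
{\bf AMS subject classification:} 41A17, 41A46, 42C15, 42C40, 43A15, 46A16

\noindent
{\bf Key Words:} coorbit spaces, Wiener amalgam spaces, quasi-Banach spaces, nonlinear approximation, Bernstein inequality, redundant frames

\section{Introduction}

A coorbit space consists of the vectors whose transform under a group representation $\pi$ lies in a Wiener amalgam space. The construction is due to Feichtinger and Gr\"ochenig \cite{FG} and covers Besov, modulation and shearlet spaces. Rauhut \cite{RauW,RauC} extended amalgams and coorbits to quasi-Banach spaces; see \cite{VV} for the theory on general groups. A main reason for admitting exponents $p<1$ is nonlinear approximation. If the vectors $\pi(x_i)g$ give an atomic decomposition of the coorbit $\Co^p$ of $W(L^\infty,L^p)$, then each $f\in\Co^p$ is approximated by $n$ of them with error $O(n^{1/2-1/p})$ in the Hilbert space norm. Rates beyond $n^{-1/2}$ correspond to $p<1$.

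To know that coorbit spaces are the right spaces for this purpose one needs the inverse theorem: a vector with the corresponding rate of approximation belongs to $\Co^p$. For wavelet bases and local Fourier bases this is classical \cite{DJP,GS}. For a redundant frame it amounts to a Bernstein inequality, and the difficulty is that $n$ atoms with huge coefficients may almost cancel. The question was left open for Gabor frames by Gr\"ochenig and Samarah \cite{GS} and was raised for localized frames in \cite{GrL}. Gribonval and Nielsen showed that localization of an abstract frame is not enough \cite{GN1}, and that in finite dimensions the restricted isometry property is \cite{GN3}. The positive results on function spaces that we know of rest on an algebraic structure of the atoms. They concern splines and refinable functions \cite{Jia,GN2,BGN}, or rational functions and Hankel forms \cite{Pel,JPR}.

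We show that the generic answer is decided by the group. Our first main result, Theorem \ref{thm_main}, concerns non-unimodular groups. There the inverse theorem holds for all $0<p<2$ on an open dense set of pairs $(g,(x_i))$. No structure is required of the window or of the sampling set, and the redundancy is arbitrary. The second main result, Theorem \ref{thm_fail}, concerns unimodular groups that have polynomial growth or are connected amenable Lie groups. There a generic oversampled system approximates some vector faster than every power of $n$, although this vector lies in no $\Co^p$ with $p<2$. For connected amenable Lie groups we thus obtain a dichotomy: the inverse theorem is generic if and only if the group is not unimodular.

Quasi-Banach spaces are essential for the first proof, even if one only cares about $p\geq 1$. We add to the window a large number of tiny bumps. They are negligible in any given seminorm, but they dominate the window in $\Co^q$ once $q$ is small enough. The frame then behaves in $\Co^q$ as if it were not redundant at all, and H\"older's inequality carries the resulting estimate back to the Hilbert space. That properties of a wavelet system can depend on the exponent was discovered by Tchamitchian \cite{Tch}, and it is usually an obstacle, compare \cite{RVV}. Our use of isolated bumps resembles the use of expanders in compressed sensing \cite{BGIKS}.

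The last two sections treat examples with a fixed sampling set. A generic wavelet or shearlet satisfies the inverse theorem for all separated sets simultaneously, whereas a generic Schwartz Gabor frame on a given lattice does not. In contrast, the inverse theorem fails for the $\varphi$-transform of Frazier and Jawerth \cite{FJ} and holds for Gaussian windows. The latter fact is in essence a consequence of the theory of Hankel forms on Fock space \cite{JPR,Wal}. We do not know whether such exceptional good windows exist on all nilpotent groups.

We write $\|\cdot|Y\|$ for the quasi-norm of a space $Y$ and $\|\cdot\|_p$ for that of $L^p$ or $\ell^p$. Positive constants $C,C'$ may change from line to line. A set is called residual, and its elements generic, if it contains a countable intersection of open dense sets.

\section{Basic properties}

Let $\G$ be a second countable, compactly generated, non-compact locally compact group. We fix an open relatively compact neighborhood $Q=Q^{-1}$ of $e$ that generates $\G$, and the left Haar measure $\mu$ with $\mu(Q)=1$. The modular function is given by $\mu(Ex)=\Delta(x)\mu(E)$. Decay will be measured against the volume of balls,
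\[
v(x):=\mu(Q^{|x|+2}),\qquad |x|:=\min\{k\geq 0:\ x\in Q^k\}.
\]

\begin{lemma}\label{lem_v}
We have $1\leq v(x)=v(x^{-1})$, $v(xy)\leq v(x)v(y)$ and $\int v^{-2}\,d\mu\leq 2$. Moreover,
\begin{equation}\label{eq_balls}
\mu(Q^{k+l+2})\leq\mu(Q^{k+2})\,\mu(Q^{l+2}),\qquad k,l\geq 0.
\end{equation}
\end{lemma}
\begin{Proof}
If $x=bc$ with $b\in Q^{k+1}$ and $c\in Q^{l+1}$, then $\chi_{Q^{k+2}}*\chi_{Q^{l+2}}(x)\geq\mu(bQ)=1$. Integration gives (\ref{eq_balls}), and hence submultiplicativity. The bound for the integral follows from $\mu(\{v\leq t\})\leq t$.
\end{Proof}

The control function of $F$ is $K(F)(x):=\sup_{y\in xQ}|F(y)|$, and $\|F|W(L^\infty,L^p)\|:=\|K(F)\|_p$. A family $X=(x_i)$ is relatively separated if $\rel(X):=\sup_y\sum_i\chi_{x_iQ}(y)$ is finite. Since $|F(x_i)|\leq K(F)$ on $x_iQ$, we have
\begin{equation}\label{eq_sampling}
\sum_i|F(x_i)|^p\leq\rel(X)\,\|F|W(L^\infty,L^p)\|^p .
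\end{equation}
By Lemma \ref{lem_v} this gives in particular
\begin{equation}\label{eq_sumv}
\sum_i v(y^{-1}x_i)^{-2}\leq C\rel(X),\qquad y\in\G.
\end{equation}

Let $\pi$ be a strongly continuous unitary representation of $\G$ on a Hilbert space $(\Hi,\|\cdot\|)$. It may be projective and reducible. For a fixed vector $\phi\neq0$ we put
\[
Vf(x):=\langle f,\pi(x)\phi\rangle,\qquad \|f\|_{(N)}:=\sup_{x\in\G}v(x)^N|Vf(x)| .
\]
Our windows are taken from $\Sc:=\{g\in\Hi:\ \|g\|_{(N)}<\infty\mbox{ for all }N\}$.

\medskip\noindent
{\bf Standing assumption.} {\it The map $V:\Hi\to L^2(\G)$ is isometric and $\phi\in\Sc$.}
\medskip

This is satisfied in the wavelet, shearlet and Gabor settings, see Sections \ref{sec_affine} and \ref{sec_gabor}, and for all irreducible square-integrable projective representations of simply connected nilpotent Lie groups. The space $\Sc$ is then a Fr\'echet space. From $|V\pi(x)f(y)|=|Vf(x^{-1}y)|$ we get
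\begin{equation}\label{eq_transl}
\|\pi(x)g\|_{(N)}\leq v(x)^N\|g\|_{(N)} .
\end{equation}
Together with $\|h\|_{(N)}^2\leq\|\phi\|\,\|h\|\,\|h\|_{(2N)}$ this shows that $x\mapsto\pi(x)g$ is continuous in $\Sc$.

For $f\in\Hi$ and $0<p\leq\infty$ let
\[
\|f|\Co^p\|:=\|Vf|W(L^\infty,L^p)\| .
\]
For $p\leq2$ the {\bf coorbit space} $\Co^p$ consists of all $f\in\Hi$ for which this is finite. If $p\leq1$ then $\|\cdot|\Co^p\|$ satisfies the $p$-triangle inequality.

\begin{lemma}\label{lem_co}
Let $0<p\leq2$ and $N\geq\max\{2,2/p\}$.
\begin{itemize}\itemsep-1pt
\item[(a)] The spaces $\Co^p$ are complete and increase with $p$, and $\Co^2=\Hi$ with equivalent norms.
\item[(b)] If $X$ is relatively separated and $h_i\in\Sc$, then
\[
\Big\|\sum_i c_i\pi(x_i)h_i\Big|\Co^p\Big\|\leq C\sup_i\|h_i\|_{(N)}\,\|c\|_p .
\]
The constant depends only on $p$ and, if $p>1$, on $\rel(X)$.
\end{itemize}
\end{lemma}
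\begin{Proof}
(a) Since $Vf(y)=\langle Vf,V\pi(y)\phi\rangle$, we have
\[
K(Vf)(x)\leq C\int|Vf(z)|\,v(x^{-1}z)^{-2}\,dz .
\]
Schur's test and $|Vf|\leq K(Vf)$ give $\Co^2=\Hi$. The embeddings follow from $\|Vf\|_\infty\leq\|f|\Co^p\|$, which is a case of (\ref{eq_sampling}). Completeness follows from Fatou's lemma.

(b) The control function in question is at most $C\sup_i\|h_i\|_{(N)}\sum_i|c_i|v(x_i^{-1}y)^{-N}$ at $y$. The $p$-th power of the last sum is at most $C\sum_i|c_i|^pv(x_i^{-1}y)^{-2}$. This is clear for $p\leq1$, and for $p>1$ it follows from H\"older's inequality and (\ref{eq_sumv}). Now integrate over $y$.
\end{Proof}

Let $\X$ be the set of all relatively separated families $(x_i)_{i\in\N}$. We equip it with the topology of uniform convergence with respect to a left invariant metric on $\G$ with compact balls. So the sets $\{(y_i):\ y_i\in x_iU\mbox{ for all }i\}$, where $U$ is a compact neighborhood of $e$, form a neighborhood base at $X$. The space $\Sc\times\X$ is completely metrizable.

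For $(g,X)\in\Sc\times\X$ let $D_{g,X}c:=\sum_ic_i\pi(x_i)g$. By Lemma \ref{lem_co} this operator is bounded from $\ell^p$ to $\Co^p$ for $0<p\leq2$.

\begin{definition}
The pair $(g,X)$ is called $p$-atomic if $D_{g,X}:\ell^p\to\Co^p$ is onto, and $p$-stable if this operator is bounded from below.
\end{definition}

Thus $2$-atomic pairs are frames and $2$-stable pairs are Riesz sequences. The discretization theorem of coorbit theory \cite{FG,RauC,VV} states that for each $0<p\leq 2$ there is a neighborhood $U$ of $e$ such that $(\phi,X)$ is $p$-atomic whenever $X\in\X$ and $\G=\bigcup_ix_iU$.

\begin{lemma}\label{lem_open}
For $0<p\leq2$ the $p$-atomic pairs and the $p$-stable pairs form open subsets of $\Sc\times\X$.
\end{lemma}
\begin{Proof}
The vector $\pi(x_iu_i)g'$ is a unimodular multiple of $\pi(x_i)\pi(u_i)g'$, and such factors affect neither property. If all $u_i$ are close to $e$ and $g'$ is close to $g$, then $\sup_i\|\pi(u_i)g'-g\|_{(N)}$ is small. By Lemma \ref{lem_co}(b) we obtain a small perturbation of $D_{g,X}$. Both surjectivity and lower bounds of operators between quasi-Banach spaces survive small perturbations.
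\end{Proof}

Let us now turn to approximation. Let $\Sigma_n=\Sigma_n(g,X)$ be the set of linear combinations of at most $n$ of the vectors $\pi(x_i)g$, with no restriction on the coefficients, and let $\sigma_n(f):=\inf_{s\in\Sigma_n}\|f-s\|$. For $0<p<2$ the {\bf approximation space} $\A^p=\A^p(g,X)\subset\Hi$ is the quasi-Banach space defined by
\[
\|f|\A^p\|:=\Big(\sum_{n\geq1}\big(n^{1/p-1/2}\sigma_{n-1}(f)\big)^p\,\frac1n\Big)^{1/p}.
\]
By the inverse theorem we mean the inclusion $\A^p\subset\Co^p$. The associated {\bf Bernstein inequality} reads
\begin{equation}\tag{$B_p$}
\|f|\Co^p\|\leq C\,n^{1/p-1/2}\|f\|\qquad\mbox{for all }n\geq 1,\ f\in\Sigma_n .
\end{equation}
By H\"older's inequality,
\begin{equation}\label{eq_convex}
t\mapsto\log\|f|\Co^{1/t}\|\quad\mbox{is convex on }[0,\infty)\mbox{ for }0\neq f\in\Sc .
\end{equation}
Hence $(B_r)$ implies $(B_p)$ if $r<p<2$. The next lemma is a special case of the general theory in \cite[Chapter 7]{DL}.

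\begin{lemma}\label{lem_approx}
Let $0<p<2$.
\begin{itemize}\itemsep-1pt
\item[(a)] If $(g,X)$ is $p_0$-atomic for some $p_0\leq p$, then $\Co^p\hookrightarrow\A^p$.
\item[(b)] If $(B_r)$ holds for some $r<p$, then $\A^p\hookrightarrow\Co^p$.
\item[(c)] If $\A^p\subset\Co^p$, then $(B_p)$ holds.
\end{itemize}
\end{lemma}
\begin{Proof}
(a) For the unit vector basis of $\ell^2$ one has $\A^{p_0}=\ell^{p_0}$. Since $D_{g,X}$ is bounded on $\ell^2$, the open mapping theorem gives $\Co^{p_0}\hookrightarrow\A^{p_0}$. For $p>p_0$ choose $Z$ such that $(\phi,Z)$ is $p$-atomic. The operator $D_{\phi,Z}$ maps $\ell^2$ into $\Hi$ and $\ell^{p_0}$ into $\A^{p_0}$. By real interpolation it maps $\ell^p$ into $(\Hi,\A^{p_0})_{\theta,p}=\A^p$, where $1/p-1/2=\theta(1/p_0-1/2)$.

(b) Taking differences of near-best approximants we write $f\in\A^p$ as $\sum_kf_k$, with $f_k\in\Sigma_{2^k}$ and $\|(2^{k(1/p-1/2)}\|f_k\|)_k\|_p\leq C\|f|\A^p\|$. The functions $F_k=K(Vf_k)$ satisfy $\|F_k\|_2\leq C\|f_k\|$ and $\|F_k\|_r\leq C2^{k(1/r-1/2)}\|f_k\|$. The $J$-method description of $(L^2,L^r)_{\theta,p}=L^p$, see \cite[Sections 3.11 and 5.3]{BL}, gives $\|\sum_kF_k\|_p\leq C\|f|\A^p\|$. Finally, $K(Vf)\leq\sum_kF_k$.

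(c) The inclusion is continuous by the closed graph theorem, and $\|f|\A^p\|\leq Cn^{1/p-1/2}\|f\|$ on $\Sigma_n$.
\end{Proof}

\section{Stability for small exponents}

A redundant frame is never $2$-stable. Our first observation is that stability for one arbitrarily small exponent serves just as well.

\begin{Theorem}\label{thm_stable}
Let $(g,X)$ be $q$-stable for some $0<q\leq1$. If $q\leq r\leq\infty$ and $0<p<r$, then
\[
\|f|\Co^p\|\leq C\,n^{1/p-1/r}\|f|\Co^r\|\qquad\mbox{for all }n\geq1,\ f\in\Sigma_n .
\]
In particular, $(B_p)$ holds and $\A^p\hookrightarrow\Co^p$ for all $0<p<2$.
\end{Theorem}
\begin{Proof}
Choose $0<s<\min\{p,q\}$. If $f=D_{g,X}c\neq0$ and $c$ has at most $n$ non-zero entries, then
\[
\|f|\Co^s\|\leq C\|c\|_s\leq Cn^{1/s-1/q}\|c\|_q\leq C'n^{1/s-1/q}\|f|\Co^q\| .
\]
So the convex function (\ref{eq_convex}) has mean slope at most $\log n+C$ on $[1/q,1/s]$. Since $1/r\leq1/q$ and $1/p\leq1/s$, its mean slope on $[1/r,1/p]$ is not larger. This is the asserted inequality. The last statement follows with $r=2$ and Lemma \ref{lem_approx}(b).
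\end{Proof}

Let us now produce stable pairs. Given $X\in\X$ and $b_1,\dots,b_m\in\G$, we call an index $(i,l)$ {\it $R$-isolated} if
\[
(x_jb_k)^{-1}x_ib_l\notin Q^R\qquad\mbox{for all }(j,k)\neq(i,l).
\]
We say that $(b_l)$ {\it $R$-separates} $X$ if for every $i$ at least $m/2$ of the indices $(i,l)$ are $R$-isolated.

\begin{lemma}\label{lem_bumps}
For each $0<q\leq1$ there exists $R\geq2$ with the following property. If $b_1,\dots,b_m$ $R$-separate $X$, then $h=\sum_{l=1}^m\pi(b_l)\phi$ satisfies
\[
\|D_{h,X}c|\Co^q\|^q\geq\frac m4\,\|\phi\|^{2q}\,\|c\|_q^q,\qquad c\in\ell^q .
\]
\end{lemma}
\begin{Proof}
Let $Z$ be the family of the points $x_ib_l$ with $R$-isolated index. Since $R\geq2$ we have $\rel(Z)\leq1$. Moreover, $|V\phi|^q\leq Cv^{-3}$, and $v\geq\mu(Q^R)$ outside $Q^R$. So (\ref{eq_sumv}) gives, for every $y\in\G$,
\begin{equation}\label{eq_tail}
\sum_{z\in Z,\ y^{-1}z\notin Q^R}|V\phi(y^{-1}z)|^q\leq\frac{C}{\mu(Q^R)}\leq\frac14\|\phi\|^{2q},
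\end{equation}
provided that $R$ is large in terms of $q$ and $\phi$.

Let $f=D_{h,X}c$. As $V\phi(e)=\|\phi\|^2$, we have at each point $z=x_ib_l$ of $Z$
\[
|Vf(z)|^q\geq|c_i|^q\|\phi\|^{2q}-\sum_{(j,k)\neq(i,l)}|c_j|^q\,|V\phi((x_jb_k)^{-1}z)|^q .
\]
We sum over $z\in Z$ and apply (\ref{eq_tail}) with $y=x_jb_k$ for each $(j,k)$. This yields
\[
\sum_{z\in Z}|Vf(z)|^q\geq\Big(\frac m2-\frac m4\Big)\|\phi\|^{2q}\|c\|_q^q ,
\]
and (\ref{eq_sampling}) completes the proof.
\end{Proof}

The lower bound in this lemma is of order $m^{1/q}$, and $q$ is at our disposal. It therefore beats any fixed power of $m$.

\begin{corollary}\label{cor_perturb}
Let $\beta>0$ and $N\in\N$. There exist $0<q\leq1$ and $R\geq2$ such that the following holds for every $g\in\Sc$ and all $m\geq m_0(g,\beta,N)$. If $b_1,\dots,b_m\in\G$ satisfy $v(b_l)\leq m^\beta$, then there is $g'\in\Sc$ with
\[
\|g'-g\|_{(N)}\leq\|\phi\|_{(N)}/m\qquad\mbox{and}\qquad\|D_{g',X}c|\Co^q\|\geq\|c\|_q
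\]
for all $c\in\ell^q$ and all $X\in\X$ that are $R$-separated by $(b_l)$.
\end{corollary}
\begin{Proof}
Put $\gamma=\beta N+2$ and $q=1/(2\gamma)$. Take $R$ and $h$ from Lemma \ref{lem_bumps}, and let $g'=g+m^{-\gamma}h$. The first estimate follows from (\ref{eq_transl}). Since $m^{-\gamma q}=m^{-1/2}$, the $q$-triangle inequality gives
\[
\|D_{g',X}c|\Co^q\|^q\geq\Big(\frac{\sqrt m}{4}\|\phi\|^{2q}-\|g|\Co^q\|^q\Big)\|c\|_q^q .
\]
The bracket is at least $1$ for large $m$.
\end{Proof}

\section{Non-unimodular groups}

On a non-unimodular group a right translation can make a family arbitrarily sparse on average. A small displacement of the points turns this into sparseness everywhere.

We use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} in the following form. Consider finitely many events, each determined by some of a family of independent random variables. Suppose that for each event, the events that share a variable with it, itself included, have probabilities summing to at most $1/4$. Then with positive probability none of the events occurs. (In the general form of the lemma take twice the probabilities as weights.)

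\begin{lemma}\label{lem_jitter}
Let $X\in\X$, let $U\subset Q$ be a compact neighborhood of $e$, and let $E=E^{-1}$ be open with $8\rel(X)\mu(E)\leq\mu(U)$. Then there are points $y_i\in x_iU$ such that $y_i^{-1}y_j\notin E$ for all $i\neq j$.
\end{lemma}
\begin{Proof}
Choose the $y_i$ independently and uniformly in $x_iU$. Let $\mathcal E_{ij}=\mathcal E_{ji}$ be the event $y_i^{-1}y_j\in E$. For each $i$,
\[
\sum_{j\neq i}\mathbb P(\mathcal E_{ij})=\mathbb E\sum_{j\neq i}\frac{\mu(y_iE\cap x_jU)}{\mu(U)}\leq\frac{\rel(X)\mu(E)}{\mu(U)}\leq\frac18 .
\]
By the local lemma no finite collection of these events covers $\prod_ix_iU$. The events are open and the product is compact, so all of them together do not cover it either.
\end{Proof}

Now we can prove our first main result.

\begin{Theorem}\label{thm_main}
Let $\G$ be non-unimodular. Then there is an open dense set $\Omega\subset\Sc\times\X$ such that every $(g,X)\in\Omega$ has the following properties.
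\begin{itemize}\itemsep-1pt
\item[(a)] For all $0<p<2$ the inequality $(B_p)$ holds, and $\A^p(g,X)\hookrightarrow\Co^p$.
\item[(b)] If $(g,X)$ is $p_0$-atomic, then $\A^p(g,X)=\Co^p$ with equivalent quasi-norms for all $p_0\leq p<2$.
\end{itemize}
In particular, for every $0<p_0<2$ the identities in (b) hold on an open dense subset of the non-empty open set of $p_0$-atomic pairs.
\end{Theorem}
\begin{Proof}
Let $\Omega$ be the set of pairs that are $q$-stable for some $0<q\leq1$. It is open by Lemma \ref{lem_open}, and (a) and (b) follow from Theorem \ref{thm_stable} and Lemma \ref{lem_approx}(a). To prove density, fix a pair $(g,X)$, a number $N$ and a compact neighborhood $U\subset Q$ of $e$.

Choose $a\in\G$ with $\Delta(a)>1$, and put $m=\lfloor\Delta(a)^{k/3}\rfloor$ for $k\in\N$. On $Qa^k$ we have $v\leq Cv(a)^k$. Hence there is $\beta$, depending only on $a$, such that $v\leq m^\beta$ on $Qa^k$ for all large $k$. We now fix $q$ and $R$ according to Corollary \ref{cor_perturb}, and afterwards let $k$ tend to infinity.

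A maximal subset of $Qa^k$ in which $b^{-1}b'\notin Q^R$ for $b\neq b'$ has at least $\Delta(a)^k/\mu(Q^R)$ elements. For large $k$ we may select $m$ of them, $b_1,\dots,b_m$. The set $E=\bigcup_{l,l'}b_lQ^Rb_{l'}^{-1}$ is open and symmetric, and
\[
\mu(E)\leq m^2\mu(Q^R)\max_l\Delta(b_l)^{-1}\leq C\,\Delta(a)^{-k/3}.
\]
For large $k$, Lemma \ref{lem_jitter} therefore provides $Y=(y_i)$ with $y_i\in x_iU$ and $y_i^{-1}y_j\notin E$ for $i\neq j$. For this family every index $(i,l)$ is $R$-isolated. Corollary \ref{cor_perturb} gives a window $g'$ with $(g',Y)\in\Omega$ and $\|g'-g\|_{(N)}\leq\|\phi\|_{(N)}/m$. Since $m\to\infty$, this proves the claim.
\end{Proof}

\begin{remark}
The systems in $\Omega$ are also linearly independent in a quantitative sense. If $c$ has $n$ non-zero entries, then $q$-stability and $(B_q)$ give $\|c\|_2\leq Cn^{1/q-1/2}\|D_{g,X}c\|$. So the lower Riesz bounds of finite subsystems decay at most polynomially.
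\end{remark}

\section{Unimodular groups}

We consider groups with the following quantitative form of amenability.

\medskip\noindent
(F) {\it There is an integer $C_0$ such that for infinitely many $r\in\N$ there is a non-empty compact set $E\subset Q^{C_0r}$ with $\mu(EQ^r)\leq C_0\,\mu(E)$.}
\medskip

Groups of polynomial growth satisfy (F), with closures of balls as the sets $E$. All connected amenable unimodular Lie groups satisfy (F) as well. This is the existence of controlled F{\o}lner pairs, proved by Tessera \cite{Tes}.

\begin{definition}
A family $X\in\X$ is called oversampled if there are $\varepsilon>0$ and $k_0\in\N$ such that
\[
\#\{i:\ x_i\in EQ^{k_0}\}\geq(1+2\varepsilon)\,\|\phi\|^2\mu(E)\qquad\mbox{for all compact }E\subset\G .
\]
The set of such families is denoted by $\X_+$.
\end{definition}

The set $\X_+$ is open and contains all sufficiently dense families. If $\G$ is unimodular and $\pi$ is irreducible, then $d_\pi:=\|\phi\|^2$ is the formal dimension of $\pi$, and every family of lower Beurling density greater than $d_\pi$ is oversampled. On simply connected nilpotent Lie groups this applies to every frame with a window in $\Sc$, by the strict density theorems of \cite{AFK,GRRV,EV}.

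Until the end of the proof of Theorem \ref{thm_fail} we assume that $\G$ is unimodular and satisfies (F), and that $\pi$ is irreducible. The first lemma provides almost exact cancellations. For Gabor frames on lattices it is due to Gr\"ochenig \cite{GrI}.

\begin{lemma}\label{lem_cancel}
Let $g\in\Sc$ and $X\in\X_+$. There are constants $C_L$, $L\in\N$, and finite sets $J\subset\N$ of arbitrarily large size $n$ with the following property. For every choice of $y_i\in x_iQ$ there is $c\in\C^J$ with $\|c\|_2=1$ and
\[
\Big\|\sum_{i\in J}c_i\pi(y_i)g\Big\|\leq C_L\,n^{-L}\qquad\mbox{for all }L.
\]
\end{lemma}
\begin{Proof}
Choose $s\in\N$ with $(1+\varepsilon)^s\geq C_0$. For $E$ and a large $r$ as in (F) put $k=\lfloor r/(2s)\rfloor$ and $t=\mu(Q^k)$. Since $\overline Q\subset Q^2$, one of the sets $E'=E\overline Q^{jk}$, $0\leq j<s$, satisfies $\mu(E'Q^k)\leq(1+\varepsilon)\mu(E')$. Let $J=\{i:\ x_i\in E'Q^{k_0}\}$ and $n=\#J$. Then
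\[
d_\pi t\leq d_\pi\,\mu(E'Q^k)\leq\theta n,\qquad\mbox{where }\theta=\frac{1+\varepsilon}{1+2\varepsilon}<1 .
\]
In particular $n\to\infty$ as $r\to\infty$. On the other hand, (\ref{eq_balls}) gives $n\leq\rel(X)\mu(E'Q^{k_0+1})\leq Ct^\kappa$ with $C$ and $\kappa$ independent of $r$.

If $i\in J$ and $y\notin E'Q^k$, then $|y_i^{-1}y|\geq k-k_0$, so that $v(y_i^{-1}y)\geq t/C$ by (\ref{eq_balls}). As $g\in\Sc$ and $n\leq Ct^\kappa$, every $f=\sum_{i\in J}c_i\pi(y_i)g$ satisfies
\begin{equation}\label{eq_outside}
\int_{\G\setminus E'Q^k}|Vf|^2\,d\mu\leq C_L\,n^{-2L}\|c\|_2^2\qquad\mbox{for all }L .
\end{equation}
We may assume that the vectors $\pi(y_i)g$, $i\in J$, are linearly independent. An orthonormal basis $f_1,\dots,f_n$ of their span satisfies $\sum_l|Vf_l|^2\leq d_\pi$ pointwise. Hence $\int_{E'Q^k}|Vf_l|^2\,d\mu\leq\theta$ for some $l$. For $f=f_l$ the left hand side of (\ref{eq_outside}) is at least $(1-\theta)\|f\|^2$, and it remains to normalize its coefficients.
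\end{Proof}

Next we find a vector which is spread out over the group and whose translates do not cancel.

\begin{lemma}\label{lem_flat}
Let $M,N\geq1$ be integers and let $U\subset Q$ be a compact neighborhood of $e$. There are $B\in\N$ and $C$ such that for all large $n$ and all $x_1,\dots,x_n\in\G$ one can find $y_i\in x_iU$ and $h\in\Sc$ with
\[
\|h\|_{(N)}\leq n^B,\qquad\|Vh\|_\infty\leq Cn^{-M-1},\qquad\Big\|\sum_{i=1}^nc_i\pi(y_i)h\Big\|\geq\frac12\|\phi\|\,\|c\|_2
\]
for all $c\in\C^n$.
\end{lemma}
\begin{Proof}
Let $m=n^{2M+2}$, and let $r$ be minimal with $\mu(Q^r)\geq m\mu(Q^2)$. Then $Q^r$ contains points $z_1,\dots,z_m$ for which the sets $z_lQ$ are disjoint, and $v(z_l)\leq Cm$ by (\ref{eq_balls}). With independent random signs $\varepsilon_l$ we put
\[
\phi_l=\pi(z_l)\phi,\qquad h=m^{-1/2}\sum_{l=1}^m\varepsilon_l\phi_l .
\]
The first two estimates hold for all signs, by (\ref{eq_transl}) and (\ref{eq_sumv}). Also $\sum_l|\langle f,\phi_l\rangle|^2\leq C\|f\|^2$ for all $f\in\Hi$, by (\ref{eq_sampling}) and Lemma \ref{lem_co}(a).

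The expectation of $\langle\pi(z)h,h\rangle$ is $\tau(z)=m^{-1}\sum_l\langle\pi(z)\phi_l,\phi_l\rangle$, and $\tau(e)=d_\pi$. For each $z\in\G$,
\[
\mathbb E\,|\langle\pi(z)h,h\rangle-\tau(z)|^2\leq\frac2{m^2}\sum_{l,l'}|\langle\pi(z)\phi_l,\phi_{l'}\rangle|^2\leq\frac Cm .
\]
The orthogonality relations give
\[
\int_\G|\tau(z)|^2\,dz=\frac1{d_\pi m^2}\sum_{l,l'}|\langle\phi_l,\phi_{l'}\rangle|^2\leq\frac Cm .
\]
Choose the $y_i$ uniformly in $x_iU$, independently of each other and of the signs. Then $\mathbb E|\tau(y_j^{-1}y_i)|^2\leq C/(m\mu(U))$ for $i\neq j$. So the Gram matrix $\Gamma$ of the vectors $\pi(y_i)h$ satisfies $\mathbb E\|\Gamma-d_\pi I\|_{HS}^2\leq Cn^2/m$, which tends to zero. A suitable realization gives the third estimate.
\end{Proof}

This leads to our second main result.

\begin{Theorem}\label{thm_fail}
Let $\G$ be unimodular with property (F), and let $\pi$ be irreducible. Then for all $(g,X)$ in a residual subset of $\Sc\times\X_+$ there exists $f\in\Hi$ such that
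\begin{equation}\label{eq_wild}
\sigma_n(f)=O(n^{-\alpha})\ \mbox{ for all }\alpha>0,\qquad\mbox{but}\qquad f\notin\Co^p\ \mbox{ for all }p<2 .
\end{equation}
\end{Theorem}
\begin{Proof}
Let $\U_M$ be the set of pairs in $\Sc\times\X_+$ for which there are $n\geq M$ and $f\in\Sigma_n$ with $\|f\|>n^M\|Vf\|_\infty$. This set is clearly open.

To see that it is dense, fix $(g,X)$, $N$ and $U$. Take $J$ from Lemma \ref{lem_cancel} with $n$ large. Apply Lemma \ref{lem_flat} to $(x_i)_{i\in J}$, put $y_i=x_i$ for $i\notin J$, and then take $c$ from Lemma \ref{lem_cancel}. The window $g'=g+n^{-B-1}h$ satisfies $\|g'-g\|_{(N)}\leq1/n$. Using $L=B+M+2$ and $\|c\|_1\leq\sqrt n$, we get for $f=\sum_{i\in J}c_i\pi(y_i)g'$
\[
\|f\|\geq\tfrac12\|\phi\|\,n^{-B-1}-Cn^{-B-M-2},\qquad\|Vf\|_\infty\leq Cn^{-B-M-3/2}.
\]
Hence $(g',(y_i))\in\U_M$ if $n$ is large.

Now let $(g,X)\in\bigcap_M\U_M$. We can choose unit vectors $f_j\in\Sigma_{n_j}$ with $n_1\geq2$, $n_{j+1}\geq2n_j$ and $\|Vf_j\|_\infty\leq n_j^{-j^2}$. Let
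\[
f=\sum_{j\geq1}\pm\,n_j^{-j}f_j .
\]
The signs are chosen inductively so that the inner product of the $j$-th partial sum with $f_j$ has modulus at least $n_j^{-j}$. Each coefficient is at most a quarter of the preceding one, and therefore $|\langle f,f_j\rangle|\geq\frac23n_j^{-j}$. If $f\in\Co^p$ for some $p<2$, where we may assume $p>1$, then
\[
|\langle f,f_j\rangle|\leq\|Vf\|_p\|Vf_j\|_{p'}\leq\|Vf\|_p\,n_j^{-(2/p-1)j^2}.
\]
This is impossible for large $j$. On the other hand, the $j$-th partial sum lies in $\Sigma_{2n_j}$. So for $2n_j\leq n<2n_{j+1}$ we have $\sigma_n(f)\leq2n_{j+1}^{-j-1}\leq2(n/2)^{-j-1}$. This proves (\ref{eq_wild}).
\end{Proof}

Theorems \ref{thm_main} and \ref{thm_fail} and Baire's theorem give the announced dichotomy. It applies in particular to connected solvable Lie groups.

\begin{corollary}
Let $\G$ be a connected amenable Lie group, let $\pi$ be irreducible and satisfy the standing assumption, and let $0<p<2$. Then $\A^p(g,X)\subset\Co^p$ holds for generic $(g,X)\in\Sc\times\X_+$ if and only if $\G$ is not unimodular.
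\end{corollary}

\section{Examples on affine groups}\label{sec_affine}

In Theorem \ref{thm_main} we moved the sampling points. For the usual wavelet and shearlet systems this is not necessary. Let $\G=\R^d\rtimes H$ with a closed, compactly generated subgroup $H$ of $GL(d,\R)$. We view $z=(t,B)\in\G$ as the affine map $z(s)=t+Bs$. Throughout this section we assume that there is $A\in H$ such that
\begin{equation}\label{eq_contract}
A^k\to0,\ \mbox{ and }\ \bigcup_{k\geq0}A^kEA^{-k}\mbox{ is relatively compact in $H$ for all compact }E\subset H.
\end{equation}
This holds whenever $H$ contains a scalar matrix of norm less than one, for instance for the $ax+b$ group, where $H=\R_+^*I$. It also holds for the shearlet group, where
\[
H=\left\{\begin{pmatrix}s&b\\0&\sqrt s\,I_{d-1}\end{pmatrix}:\ s>0,\ b\in\R^{d-1}\right\},\qquad A=\begin{pmatrix}1/4&0\\0&I_{d-1}/2\end{pmatrix}.
\]

The representation of interest is $\pi(t,B)f=|\det B|^{-1/2}f(B^{-1}(\cdot-t))$ on $L^2(\R^d)$. With $a=(0,A)$ we have $(t,I)=a^{-k}(A^kt,I)a^k$, so $v(t,I)$ grows at most polynomially in $t$. In both examples the standing assumption is therefore satisfied by every admissible $\phi$ with $\hat\phi\in C_c^\infty(\mathcal O)$. Here $\mathcal O=\R^d\setminus\{0\}$ and $\mathcal O=\{\xi_1\neq0\}$, respectively. For the $ax+b$ group, $\Sc$ consists of the Schwartz functions all of whose moments vanish, and $\Co^p$ is the Besov space $\dot B^{d(1/p-1/2)}_{p,p}$.

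\begin{lemma}\label{lem_points}
The unit ball of $\R^d$ contains arbitrarily large finite sets $P$ such that $\#(P\cap z(P))\leq d+1$ for every invertible affine map $z\neq e$.
\end{lemma}
\begin{Proof}
Take points $p_i$ whose coordinates are algebraically independent over the rationals. Suppose that $z(p_{i_\nu})=p_{j_\nu}$ for $\nu=1,\dots,d+2$, with distinct $i_\nu$. Any $d+1$ of the points are affinely independent and $z\neq e$, so we may assume $i_1\neq j_1$. Let $t_i$ be the first coordinate of $p_i$. Since $z$ is affine, the square matrix with columns $(1,p_{i_\nu},t_{j_\nu})$ is singular.

Its determinant is an integer polynomial in the coordinates, so it suffices to show that this polynomial is not zero. For this we only need values of $t=(t_i)$ for which $(1)_\nu$, $(t_{i_\nu})_\nu$ and $(t_{j_\nu})_\nu$ are linearly independent, because the other $d-1$ rows consist of free variables. If $i_1$ occurs among the $j_\nu$, take $t=\delta_{i_1}$. Otherwise take $t=\delta_{i_1}+s\delta_{j_2}$ with a small $s\neq0$.
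\end{Proof}

Given an open neighborhood $U$ of $e$, let $\X_U$ be the set of families with $x_i^{-1}x_j\notin U$ for $i\neq j$. A family is separated if it lies in some $\X_U$.

\begin{Theorem}\label{thm_affine}
Assume (\ref{eq_contract}). For each $U$ there is an open dense set of windows $g\in\Sc$ such that the conclusions (a) and (b) of Theorem \ref{thm_main} hold for all $X\in\X_U$. For generic $g\in\Sc$ they hold for all separated families $X$.
\end{Theorem}
\begin{Proof}
Consider the windows $g$ for which there is $q\leq1$ such that $(g,X)$ is $q$-stable uniformly in $X\in\X_U$. They form an open set by Lemma \ref{lem_co}(b), and we have to show that it is dense. By Corollary \ref{cor_perturb} it suffices to find $\beta$ with the following property. For every $R$ there are arbitrarily large $m$ and points $b_1,\dots,b_m$ with $v(b_l)\leq m^\beta$ which $R$-separate every $X\in\X_U$.

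We shall take $b_l=(t_l,I)a^k$ with $|t_l|\leq2$ and $k$ large. If $b_l^{-1}zb_{l'}\in Q^R$, then $z\in(t_l,I)a^kQ^Ra^{-k}(-t_{l'},I)$. By (\ref{eq_contract}) this implies
\begin{equation}\label{eq_collide}
z\in E\qquad\mbox{and}\qquad|z(t_{l'})-t_l|\leq C\|A^k\|,
\end{equation}
where the compact set $E\subset\G$ and the constant depend only on $R$. There is a number $M$ such that $\#\{j:\ x_i^{-1}x_j\in E\}\leq M$ for all $X\in\X_U$ and all $i$. Choose $P$ as in Lemma \ref{lem_points} with $\#P\geq2M(d+1)$. Since $E\setminus U$ is compact, there is $\eta>0$ such that for each $z\in E\setminus U$ at most $d+1$ points of $P$ have distance less than $\eta$ from $z(P)$.

Fix a small $\delta>0$, and $L$ so large that $(t,I)\notin Q^R$ for $|t|\geq L$. Put
\[
T_k=\{t\in LA^k\Z^d:\ |t|<\delta\},
\]
and let $t_1,\dots,t_m$ enumerate $P+T_k$. For small $\delta$ the clusters $p+T_k$, $p\in P$, keep a positive distance from each other. For large $k$ we have $m\geq|\det A|^{-k/2}$. As $v(b_l)\leq Cv(a)^k$, it follows that $v(b_l)\leq m^\beta$ for large $k$, with $\beta$ depending only on $A$.

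Now fix $X\in\X_U$ and an index $i$. For $l\neq l'$ and large $k$ we have $b_l^{-1}b_{l'}=(A^{-k}(t_{l'}-t_l),I)\notin Q^R$. Within one cluster this holds by the choice of $L$, and between clusters because $A^k\to0$. So if $(i,l)$ is not $R$-isolated, then (\ref{eq_collide}) holds for some $l'$ and some $z=x_i^{-1}x_j$ with $j\neq i$. Thus $z\in E\setminus U$. If $t_l\in p+T_k$ and $t_{l'}\in p'+T_k$, then
\[
|z(p')-p|\leq C\delta+C\|A^k\|<\eta
\]
for small $\delta$ and large $k$. There are at most $M$ choices of $j$, so this can happen for at most $M(d+1)\leq\#P/2$ points $p$. Hence $(b_l)$ $R$-separates $X$.

The last statement follows by intersecting over a countable base of sets $U$.
\end{Proof}

As an illustration consider the dyadic system $2^{jd/2}g(2^j\cdot-k)$, $j\in\Z$, $k\in\Z^d$. The band-limited generators of the $\varphi$-transform are $p$-atomic for all $p$, see \cite{FJ}. Given $0<p_0<2$, such a generator therefore has a neighborhood in $\Sc$ on an open dense part of which
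\[
\A^p(g,X)=\dot B^{d(1/p-1/2)}_{p,p},\qquad p_0\leq p<2 .
\]
The next theorem shows that the generator itself is an exception, so the perturbation cannot be omitted. We use the normalization $\hat f(\xi)=\int f(t)e^{-2\pi it\cdot\xi}dt$.

\begin{Theorem}\label{thm_band}
Let $\G$ be the $ax+b$ group or the shearlet group, and let $0\neq g\in\Sc$ be such that $S=\supp\hat g$ is a compact subset of $\mathcal O$. Suppose that $X$ contains the translations by $\Z\lambda$, where $0\neq\lambda\in\R^d$ and $\lambda\cdot S+\Z\neq\R$. Then $\A^p(g,X)\not\subset\Co^p$ for all $0<p<2$.
\end{Theorem}
\begin{Proof}
Otherwise, by Lemma \ref{lem_approx}(c) and (\ref{eq_convex}), $(B_p)$ holds for some $1<p<2$. Let $f\in\Sigma_n$, let $E\subset S$ have Lebesgue measure $|E|$, and put $\hat f_E=\hat f\chi_E$. The Fourier transforms of the vectors $\pi(x)\phi$ are uniformly bounded on $S$, so $\|Vf_E\|_\infty\leq C|E|^{1/2}\|f_E\|$. From $\|f_E\|^2=\langle f,f_E\rangle\leq\|Vf\|_p\|Vf_E\|_{p'}$ we obtain
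\begin{equation}\label{eq_remez}
\|f_E\|\leq C\,(n|E|)^{1/p-1/2}\,\|f\| .
\end{equation}
We contradict this by using the high resolution of polynomials at the end of an interval.

Pick $\omega\notin\lambda\cdot S+\Z$ and let $u(\xi)=\cos2\pi(\lambda\cdot\xi-\omega)$. Then $\gamma=\max_Su$ lies in $(-1,1)$. Define $\theta:S\to[0,\pi]$ by
\[
\cos\theta=2\,\frac{u+1}{\gamma+1}-1 .
\]
The image $\nu$ of $|\hat g|^2d\xi$ under $\theta$ is absolutely continuous and has $0$ in its support. Given a small $\varepsilon>0$, we can thus choose a Lebesgue point $t\in(0,\varepsilon)$ at which $\nu$ has density $w>0$. Let
\[
P_n(\theta)=\sum_{|k|\leq n}\big(e^{ik(\theta-t)}+e^{ik(\theta+t)}\big),\qquad\hat f=(P_n\circ\theta)\,\hat g .
\]
Since $P_n$ is a polynomial of degree at most $n$ in $\cos\theta$, we have $f\in\Sigma_{2n+1}$. On $[0,\pi]$ we have $|P_n(\theta)|\leq2\pi/|\theta-t|$, and for large $n$ we have $P_n(\theta)\geq n$ if $|\theta-t|\leq1/n$. Hence, as $n\to\infty$,
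\[
\|f\|^2\geq wn,\qquad\int_{|\theta-t|>R/n}|P_n|^2\,d\nu\leq\frac{Cwn}{R}+O(1)
\]
with an absolute constant $C$. So for an absolute $R$ and large $n$ the set $E=\{\xi\in S:\ |\theta(\xi)-t|\leq R/n\}$ satisfies $\|f_E\|\geq\|f\|/2$.

On $E$ we have $\sin\theta\leq2\varepsilon$. Hence $u(E)$ lies in an interval of length at most $4\varepsilon R/n$ close to $\gamma$. As $|\gamma|<1$ and $S$ is bounded, this gives $|E|\leq C\varepsilon/n$ with $C$ independent of $\varepsilon$. For small $\varepsilon$ we have a contradiction to (\ref{eq_remez}).
\end{Proof}

\section{An example in time-frequency analysis}\label{sec_gabor}

Finally, let $\G=\R^{2d}$ act on $L^2(\R^d)$ by $\pi(x,\omega)f(t)=e^{2\pi i\omega\cdot t}f(t-x)$, and let $\phi(t)=2^{d/4}e^{-\pi|t|^2}$. Then $\Sc$ is the Schwartz space \cite{Gr}, and $\Co^p$ is the modulation space $M^p$. Its quasi-norm is equivalent to $\|Vf\|_p$, also for $p<1$, see \cite{GaS}. Again there is no need to move the sampling points.

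\begin{Theorem}
Let $X\subset\R^{2d}$ be separated, with lower Beurling density greater than $1$. Then for generic $g\in\Sc(\R^d)$ there is $f\in L^2(\R^d)$ satisfying (\ref{eq_wild}).
\end{Theorem}
\begin{Proof}
In view of the proof of Theorem \ref{thm_fail} it suffices to obtain Lemma \ref{lem_flat} with $y_i=x_i$, for any $n$ points of $X$. Let $\delta$ be the separation of $X$, and let $\eta=\delta/(9n^2)$. If $|(x,\omega)|\geq\delta$, then the set of $\beta\in[0,1]$ with $|\omega-\beta x|<\eta$ is empty for $|x|<\delta/4$, and otherwise has measure at most $8\eta/\delta$. So there is $\beta\in[0,1]$ with $|\omega-\beta x|\geq\eta$ for all non-zero differences $(x,\omega)$ of the given points. Put
\[
h(t)=T^{-d/2}\phi(t/T)\,e^{\pi i\beta|t|^2},\qquad T=n^{2M+2}.
\]
Each Schwartz seminorm of $h$ is bounded by a power of $T$, and $\|Vh\|_\infty\leq CT^{-d/2}$. Moreover, $\|h\|=1$ and $|\langle\pi(x,\omega)h,h\rangle|\leq e^{-\pi T^2|\omega-\beta x|^2/2}$. So the Gram matrix of the $n$ vectors $\pi(x_i)h$ is close to the identity for large $n$.
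\end{Proof}

In particular, if a lattice carries a Gabor frame with a Schwartz window, then the inverse theorem fails for a generic such frame. Explicit counterexamples come from the proof of Theorem \ref{thm_band}. It applies without change to every band-limited Gabor window with $\lambda\cdot\supp\hat g+\Z\neq\R$, provided that $X$ contains $\Z(\lambda,0)$.

Nevertheless, the good windows are dense. The next result is in essence the Schatten class criterion for Hankel forms on Fock space \cite{JPR,Wal}, used as in Peller's treatment of rational approximation \cite{Pel}. We give the short argument in our notation.

\begin{Theorem}
Let $g$ be a polynomial multiple of $\phi$. Then $(B_p)$ holds and $\A^p(g,X)\hookrightarrow M^p$ for all $X\in\X$ and $0<p<2$, with constants independent of $X$.
\end{Theorem}
\begin{Proof}
It suffices to prove $(B_p)$ for $p\leq1$. For $f\in\Sigma_n$ the function
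\[
F(s,t)=f\Big(\frac{s+t}{\sqrt2}\Big)\,\phi\Big(\frac{s-t}{\sqrt2}\Big)
\]
is a sum of at most $C_gn$ products of a function of $s$ and a function of $t$. The kernel $\Gamma(z,w)=\langle F,\pi(z)\phi\otimes\pi(w)\phi\rangle$ therefore has rank at most $C_gn$. A rotation of the variables gives
\[
|\Gamma(z,w)|=\Big|Vf\Big(\frac{z+w}{\sqrt2}\Big)\Big|\,e^{-\pi|z-w|^2/4}.
\]
For $y\in[0,L)^{2d}$ let $\Gamma_y$ be the matrix obtained by restricting $z$ and $w$ to $y+L\Z^{2d}$. The $p$-triangle inequality in the Schatten class $S_p$ and the rank bound yield
\[
\sum_z|\Gamma(z,z)|^p\leq(C_gn)^{1-p/2}\|\Gamma_y\|_{HS}^p+\sum_{z\neq w}|\Gamma(z,w)|^p .
\]
Integrating over $y$ and using H\"older's inequality we get
\[
\|Vf\|_p^p\leq C\,n^{1-p/2}\|f\|^p+\|Vf\|_p^p\sum_{k\in\Z^{2d}\setminus\{0\}}e^{-p\pi L^2|k|^2/4},
\]
where $C$ depends on $g$, $p$ and $L$. For large $L$ the last sum is at most $1/2$, and $(B_p)$ follows.
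\end{Proof}

\end{document}
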